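\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}

\title{Local Weak Limits of Toral Eigenfunctions at All Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the normalised sum of the plane waves of a given energy on $\T^2$ has Gaussian local weak limits along every sequence of energies whose multiplicity tends to infinity. In particular, it satisfies Berry's random wave conjecture exactly when the lattice points equidistribute on the circle. This was known along a density one sequence. For general flat coefficients, we show that all local weak limits have Gaussian moments up to order seven, and that they are Gaussian if the energy is far from squarefree, or under a single condition on sums of eight lattice points.
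\end{abstract}

\section{Introduction}

According to Berry \cite{Berry}, a chaotic eigenfunction seen at the scale of its wavelength should resemble a Gaussian superposition of plane waves. Ingremeau \cite{Ing} expressed this as a convergence of measures, and proved it for explicit eigenfunctions on $\T^2=\R^2/\Z^2$ along a density one sequence of energies. The restriction to density one comes from an arithmetic condition which is not known to hold at all energies. We show that it can be dispensed with.

Write $\cE_E=\{\xi\in\Z^2;\ |\xi|^2=E\}$, $N_E=|\cE_E|$ and $e_\xi(x)=e^{2i\pi\xi\cdot x}$. Let $\varphi=\sum_{\xi\in\cE_E}a_\xi e_\xi$ be real-valued, and let $U\subset\T^2$ be a Borel set of positive measure. The \emph{local measure} of $\varphi$ on $U$ is the law of the function
$$y\longmapsto\varphi\Big(x+\frac{y}{2\pi\sqrt E}\Big),\qquad x\text{ uniform in }U,$$
in the space $C(\R^2)$ with locally uniform convergence. As in \cite{Ing}, $\sigma_U((\varphi_n)_n)$ is the set of accumulation points of the local measures of a sequence $(\varphi_n)$, called its \emph{local weak limits}. The cut-off used in \cite{Ing} has no effect on this set.

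\subsubsection*{Gaussian limits at all energies}
Put $\rho_\varphi=\sum_\xi|a_\xi|^2\delta_{\xi/\sqrt E}$. For a finite symmetric measure $\rho$ on $\mathbb S^1$, let $\mu_\rho$ be the law of the centred Gaussian field with covariance $\int e^{i(y-y')\cdot\omega}\,d\rho(\omega)$. The uniform probability measure $\rho$ gives $\mu_{Berry}$.

\begin{theorem}\label{th:1}
Let $(E_n)$ be any sequence such that $N_{E_n}\to\infty$, and let
\begin{equation}\label{eq:phi}
\varphi_n=N_{E_n}^{-1/2}\sum_{\xi\in\cE_{E_n}}e_\xi .
\end{equation}
If $\rho_{\varphi_n}\rightharpoonup\rho$, then $\sigma_U((\varphi_n)_n)=\{\mu_\rho\}$ for every Borel set $U$ of positive measure.
\end{theorem}

The convergence of $\rho_{\varphi_n}$ can always be arranged by extraction, and $N_{E_n}\to\infty$ is necessary since $|\varphi_n|\le N_{E_n}^{1/2}$. Theorem \ref{th:1} is a special case of Theorem \ref{th:2} in Section \ref{sec:torus}, which deals with the general coefficients of \cite[Theorem 2]{Ing}. For these we remove the arithmetic condition except when $E_n$ is almost squarefree. In that case, for arbitrary phases, we only reduce it to one condition on sums of eight lattice points.

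\subsubsection*{Earlier work}
Bourgain \cite{Bou} obtained Gaussian behaviour by computing moments. He assumes that, for some $\gamma<1/2$ and every $\ell\geq3$, there are at most $N_E^{\gamma\ell}$ relations $\xi_1+\dots+\xi_\ell=0$ in $\cE_E$ without vanishing subsum. This holds for a density one set of energies \cite{BB}, and, by \cite{ESS}, when $E$ has $o(\log N_E)$ prime factors. The same kind of assumption underlies \cite{BW,Sar,Ing}. For arbitrary $E$, the best bounds we know are those of Xie and Zhang \cite{XZ}, following \cite{BB,CDW}. There are $O(N_E^3)$ vanishing sums of six terms and $O(N_E^{5-\delta})$ vanishing sums of eight terms. A Gaussian eighth moment would require $(105+o(1))N_E^4$.

We do not improve these counts. Instead, we discard a set of small measure on which the eigenfunction is large, and study the cumulants of what remains. A split prime dividing $E$ cuts the eigenfunction into two conditionally independent pieces. Comparing the cuts at two primes shows that the first non-Gaussian cumulant can only have order eight. For (\ref{eq:phi}), the two pieces are dilates of the same function, and this excludes order eight as well.

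Several ingredients have antecedents. Splitting $\cE_E$ at a Gaussian prime is used in \cite{BB}, and in \cite{XZ}, where it gives a recurrence for the sixth moment and is combined with a bound on residue classes. The divisibility argument in Lemma \ref{lem:typical} is in the spirit of \cite{CC}. Lemma \ref{lem:tail} rests on an inequality of Rosenthal type \cite{Ros}. We use the Cauchy--Schwarz inequality as one does for Gowers norms \cite{Gow}, and McLeish's theorem as one does for random multiplicative functions (see \cite{SX}). The special role of order eight parallels the fact that the Clifford group is a $3$-design but not a $4$-design \cite{ZKGG}.

\subsubsection*{Organisation of the paper}
Section \ref{sec:split} introduces the splitting and the truncation. Section \ref{sec:crit} gives criteria for the cumulants to vanish. The general theorem is stated and proved in Section \ref{sec:torus}, and some consequences are drawn in Section \ref{sec:cons}.

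\section{Splitting an eigenfunction at a prime}\label{sec:split}

We fix a sequence $E=E_n$ with $N=N_E\to\infty$ and usually omit the index $n$. All limits are taken as $n\to\infty$. We write $\cE=\cE_E$, $\tau_tg=g(\cdot+t)$ and $\|\cdot\|=\|\cdot\|_{L^2(\T^2)}$.

Identify $\Z^2$ with $\Z[i]$. For each prime $p\equiv1\pmod4$ dividing $E$, let $\alpha_p$ be its exponent and write $p=\varpi_p\overline\varpi_p$. For a suitable $\xi_*\in\Z[i]$, every $\xi\in\cE$ is uniquely of the form
\begin{equation}\label{eq:param}
\xi=\xi_*\,i^k\prod_p\varpi_p^{v_p}\,\overline\varpi_p^{\,\alpha_p-v_p},\qquad k\in\Z/4\Z,\quad 0\le v_p\le\alpha_p .
\end{equation}
Thus $N=4\prod_p(\alpha_p+1)$. A non-zero vector has at most two representations $\xi+\xi'$ with $\xi,\xi'\in\cE$. Hence, as in \cite{Zyg},
\begin{equation}\label{eq:zyg}
\Big\|\sum_{\xi+\xi'\neq0}b_{\xi,\xi'}e_{\xi+\xi'}\Big\|^2\le2\sum|b_{\xi,\xi'}|^2,\qquad \Big\|\sum b_\xi e_\xi\Big\|_{L^4}^4\le3\Big(\sum|b_\xi|^2\Big)^2 .
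\end{equation}

\begin{definition}
A sequence of complex-valued functions $g=\sum_{\xi\in\cE}b_\xi e_\xi$ is \emph{flat} if $\|g\|=O(1)$ and $\max_\xi|b_\xi|^2\le N^{-1+o(1)}$.
\end{definition}

For the rest of this section and in Section \ref{sec:crit}, we assume that there are constants $\alpha\ge1$ and $c>0$ such that
\begin{equation}\label{eq:many}
r:=\#\{p;\ \alpha_p=\alpha\}\ge c\log N .
\end{equation}
Let $\cP$ consist of the $\lceil r/2\rceil$ largest of these primes, and let $\E_p$ be the average over $p\in\cP$.

\subsection{The two sides of a prime}
Let $p\in\cP$ and $\varpi=\varpi_p$. We write $g=g^0+g^1$, where $g^0$ contains the frequencies with $v_p=0$ and $g^1$ those with $v_p\geq1$. This splitting commutes with translations and with complex conjugation. Put
$$\theta=\theta_0=\frac1{\alpha+1},\qquad\theta_1=1-\theta,\qquad s_p(\xi)=\mathbf 1_{v_p=0}-\theta .$$
We view $s_p$ as a Fourier multiplier, so that $s_pg=(1-\theta)g^0-\theta g^1$.

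Let $T_p^0,T_p^1\subset\T^2$ be the annihilators of $\varpi\Z[i]$ and $\overline\varpi^\alpha\Z[i]$. Then $T_p=T_p^0\oplus T_p^1$ is the annihilator of $\fm_p=\varpi\overline\varpi^\alpha\Z[i]$. Let $P_p$ be the average over translations by $T_p$, that is, the Fourier projection on $\fm_p$. The function $g^0$ is $T_p^1$-invariant and $g^1$ is $T_p^0$-invariant. If $X$ is $T^1_p$-invariant and $Y$ is $T^0_p$-invariant, then
\begin{equation}\label{eq:indep}
P_p(XY)=(P_pX)(P_pY).
\end{equation}
Finally, we set
$$\lambda_p(g)=\max_{\eta\in\Z[i]}\ \sum_{\xi\equiv\eta\ (\fm_p)}|b_\xi|^2 .$$
A sequence of primes $p=p_n\in\cP$ is called \emph{light} for $g$ if $\lambda_p(g)\to0$. It is then light for all translates of $g$ and $\overline g$, and for their pieces at any prime.

\begin{lemma}\label{lem:typical}
Let $g,g'$ be flat. Then
\begin{enumerate}
\item[(i)] $\E_p\lambda_p(g)\to0$;
\item[(ii)] $\E_p\big(\|g^0\|^2-\theta\|g\|^2\big)^2\to0$;
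\item[(iii)] the function $W=\E_p[(s_pg)(s_pg')]$ satisfies $\|W-\int W\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $0<\varepsilon<1$, and let $R$ consist of the $\lfloor\varepsilon^2r/(40\alpha)\rfloor$ smallest primes of exponent $\alpha$. Partition $\cE$ into fibres by fixing $k$ and all $v_q$, $q\notin R$, in (\ref{eq:param}). Each fibre has at least $N^{c'}$ elements, where $c'>0$ depends on $\varepsilon$.

Two distinct points of a fibre can be written $\gamma\zeta$ and $\gamma\zeta'$, with $|\zeta|^2=|\zeta'|^2=\prod_{q\in R}q^\alpha$. Suppose they are congruent modulo $\fm_p$, with $p\in\cP$. Since $\gamma\notin\fm_p$, the prime $p$ divides $|\zeta-\zeta'|^2$, a positive integer at most $4\prod_{q\in R}q^\alpha$. The primes of $\cP$ are larger than those of $R$, so this happens for at most $\alpha|R|+1\le\varepsilon^2|\cP|/9$ of them.

Given $\xi$, call $\xi'$ bad if $\xi'\equiv\xi\ (\fm_p)$ for at least $\varepsilon|\cP|$ primes of $\cP$. If a fibre contained $L=\lceil2/\varepsilon\rceil$ bad points, their sets of primes would cover a proportion at least $L\varepsilon-\binom L2\varepsilon^2/9>1$ of $\cP$. So there are at most $LN^{1-c'}$ bad points, and
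$$\E_p\lambda_p(g)^2\le\E_p\sum_{\xi\equiv\xi'\ (\fm_p)}|b_\xi|^2|b_{\xi'}|^2\le\varepsilon\|g\|^4+N^{-c'+o(1)} .$$

(ii), (iii) Let $K(\xi,\xi')=\E_p\,s_p(\xi)s_p(\xi')$. For $(\xi,\xi')$ uniform in $\cE^2$, this is an average of independent centred variables bounded by $1$. By Hoeffding's inequality and (\ref{eq:many}), $|K|>\varepsilon$ for at most $2N^{2-c''}$ pairs, with $c''=c''(\varepsilon)>0$. Flatness then gives $\sum|b_\xi|^2|b'_{\xi'}|^2|K(\xi,\xi')|\to0$. This is (ii) when $g'=g$, and it implies (iii) by (\ref{eq:zyg}).
\end{proof}

Given finitely many flat sequences, we may therefore discard $o(|\cP|)$ primes so that $\lambda_p(g)=o(1)$ and $\|g^\sigma\|^2=\theta_\sigma\|g\|^2+o(1)$, uniformly over the remaining ones. We call these primes \emph{typical}.

\subsection{Truncation}
\begin{lemma}\label{lem:tail}
Let $\ell>4$, $\Lambda\geq1$ and $\Phi(s)=\min(s^\ell,\Lambda^{\ell-4}s^4)$. Every flat $g$ with $\|g\|\le1$ satisfies
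$\limsup_n\int\Phi(|g|)\le C_\ell$, where $C_\ell$ depends only on $\ell$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $K$ be the supremum of these upper limits, which is finite by (\ref{eq:zyg}). We have $\Phi(us)\le u^\ell\Phi(s)$ for $u\ge1$, and $\Phi(us)\le u^4\Phi(s)$ for $u\le1$.

Split $g$ at a typical prime, and put $X=|g^0|$, $Y=|g^1|$, $\Gamma=P_p(Y^2)$. For $\varepsilon>0$ and $L\geq1$,
\begin{align*}
\Phi(X+Y)&\le(1+\varepsilon)^\ell\big(\Phi(X)+\Phi(Y)\big)+(1+\varepsilon^{-1})^\ell\,\Phi(\min(X,Y)),\\
\Phi(\min(X,Y))&\le L^\ell\Phi(\sqrt\Gamma)+\Phi(X)\mathbf 1_{Y>L\sqrt\Gamma}.
\end{align*}
By (\ref{eq:indep}) and Markov's inequality on each $T_p$-orbit, the last term has integral at most $L^{-2}\int\Phi(X)$. By (\ref{eq:zyg}), $\|\Gamma-\int\Gamma\|^2\le2\lambda_p(g)\to0$. Since $\int\Gamma\le1$, we also have $\Phi(\sqrt\Gamma)\le2^{\ell/2}+4\Lambda^{\ell-4}(\Gamma-\int\Gamma)^2$. Finally, normalising $g^\sigma$ gives $\limsup\int\Phi(|g^\sigma|)\le\theta_\sigma^2K$. Altogether,
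$$K\le\big[(1+\varepsilon)^\ell+(1+\varepsilon^{-1})^\ell L^{-2}\big](\theta_0^2+\theta_1^2)K+(1+\varepsilon^{-1})^\ell L^\ell2^{\ell/2}.$$
As $\theta_0^2+\theta_1^2<1$, we can choose $\varepsilon$ and then $L$, independently of $\Lambda$, so that the coefficient of $K$ on the right is less than $1$.
\end{proof}

Let $g$ be flat. A sequence obtained from $g$ or $\overline g$ by uniformly bounded Fourier multipliers is again flat. So Lemma \ref{lem:tail} applies uniformly to all such functions $h$, which include translates and pieces at any prime. By a diagonal argument, if $\Lambda_n\to\infty$ slowly enough, the truncation $\tilde h=h\mathbf 1_{|h|\le\Lambda_n}$ satisfies, uniformly in $h$,
\begin{equation}\label{eq:trunc}
\|h-\tilde h\|_{L^4}\to0,\qquad\|\tilde h\|_{L^\ell}=O(1)\quad\text{for every }\ell<\infty .
\end{equation}
If $\|g\|\le1$, the upper limit of $\|\tilde g\|_{L^\ell}$ is bounded independently of $g$.

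We shall often use interpolation in the following form: a sequence which is bounded in every $L^\ell$ and tends to zero in $L^1$ tends to zero in every $L^\ell$. For instance, up to errors $o(1)$ in every $L^\ell$, the map $h\mapsto\tilde h$ is linear and does not depend on the choice of $\Lambda_n$.

\section{Criteria of convergence}\label{sec:crit}

Let $\kappa_m(g_1,\dots,g_m)$ be the joint cumulant of the truncations $\tilde g_1,\dots,\tilde g_m$, seen as random variables on $\T^2$. It is multilinear up to $o(1)$.

\begin{definition}
A set $\cG$ of flat sequences is \emph{stable} if it is closed under conjugation, multiplication by bounded scalars, translations, and taking pieces $g\mapsto g^\sigma$ at primes of $\cP$. The scalars, translations, primes and sides may depend on $n$. We set
$$M_m(\cG)=\sup\Big\{\limsup_n|\kappa_m(g_1,\dots,g_m)|;\ g_j\in\cG,\ \|g_j\|\le1\Big\}<\infty .$$
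\end{definition}

Since these parameters depend on $n$ arbitrarily, an estimate $o(1)$ proved for all members of $\cG$ is automatically uniform in them. For $q\in\cP$, define
$$\Pi_q(g_1,\dots,g_b)=P_q(\tilde g_1\cdots\tilde g_b)-\int\tilde g_1\cdots\tilde g_b .$$
Given $q$ and $g_1,\dots,g_a$, we split the $g_j$ at a second prime $p\in\cP$. For $\sigma\in\{0,1\}^a$ we write
$$Z=\Pi_q(g_1,\dots,g_a),\qquad Z_\sigma=\Pi_q(g_1^{\sigma_1},\dots,g_a^{\sigma_a}),\qquad A=Z_{0\dots0},\qquad B=Z_{1\dots1}.$$
The notation $X\approx Y$ means $\E_p\|X-Y\|^2\to0$. All the functions involved are bounded in $L^2$, so only typical $p$ matter.

\begin{proposition}\label{prop:eight}
Let $\cG$ be stable, and suppose that $M_m(\cG)>0$ for some $m\ge3$. Then $\alpha=1$, and the smallest such $m$ is $8$. There are $g_1,\dots,g_4\in\cG$ and a prime $q$, light for them, such that $\|Z\|\not\to0$. Moreover, for all $g_1,\dots,g_4\in\cG$ and all $q$ light for them,
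\begin{gather}
P_pA\approx A,\qquad P_pB\approx B,\qquad\E_p\|A\|^2=\tfrac1{16}\|Z\|^2+o(1),\label{eq:AB}\\
\|Z\|^2\le C\,\E_p\sum_{\sigma=0,1}\E_{t\in T_q}\big\|\Pi_p\big(g_1^\sigma,\tau_t\overline g_1^{\,\sigma},g_2^\sigma,\tau_t\overline g_2^{\,\sigma}\big)\big\|+o(1),\label{eq:reflect}
\end{gather}
where $C$ depends only on a bound for the $\|g_j\|$.
\end{proposition}

\begin{proof}
Let $m\geq3$ be minimal with $M_m=M_m(\cG)>0$. By (\ref{eq:trunc}), truncation changes cumulants of order at most $4$ by $o(1)$. Three points of $\cE$ never sum to zero, as $\mathbb Q(i)$ contains no primitive cube root of unity. Four points summing to zero cancel in pairs, so untruncated fourth cumulants are bounded by a constant times the largest squared coefficient. Hence $m\ge5$.

\medskip\noindent\emph{Step 1: products of few factors.} If $p$ is light for $g_1,\dots,g_b\in\cG$, we claim that
\begin{equation}\label{eq:step1}
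\|\Pi_p(g_1,\dots,g_b)\|^2=
\begin{cases}o(1)&\text{if }2b<m,\\
\E_{t\in T_p}\,\kappa_m(g_1,\dots,g_b,\tau_t\overline g_1,\dots,\tau_t\overline g_b)+o(1)&\text{if }2b=m.\end{cases}
\end{equation}
With $X=\tilde g_1\cdots\tilde g_b$, the left-hand side is $\E_{t\in T_p}\int X\,\tau_t\overline X-|\int X|^2$. Expand it in cumulants. We get a sum over the partitions of the $2b$ factors in which some block meets both halves. A block of size $1$, or of size between $3$ and $m-1$, contributes $o(1)$. A partition into pairs contains a factor $\int g_j\tau_t\overline g_{j'}+o(1)$. Grouping frequencies by classes modulo $\fm_p$, we find
\begin{equation}\label{eq:cov}
\E_{t\in T_p}\Big|\int g_j\,\tau_t\overline g_{j'}\Big|^2\le\lambda_p(g_j)\|g_{j'}\|^2\to0 .
\end{equation}
This proves (\ref{eq:step1}).

\medskip\noindent\emph{Step 2: one cut.} Let $p$ be light for $g_1,\dots,g_m\in\cG$, and let $\sigma\in\{0,1\}^m$ be non-constant. It divides the functions $g_j^{\sigma_j}$ into two groups, $G_0$ and $G_1$. Let $Y_0$ and $Y_1$ be products of some truncations from $G_0$ and $G_1$ respectively. By (\ref{eq:indep}),
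$$\int Y_0Y_1-\int Y_0\int Y_1=\int\Big(P_pY_0-\int Y_0\Big)\Big(P_pY_1-\int Y_1\Big).$$
By Step 1, this is $o(1)$ if one of the products has fewer than $m/2$ factors. A mixed cumulant is a polynomial in the moments, and it vanishes when all mixed moments factorise. Therefore
\begin{equation}\label{eq:step2}
\kappa_m(g_1^{\sigma_1},\dots,g_m^{\sigma_m})=
\begin{cases}o(1)&\text{if }|G_0|\ne|G_1|,\\
\int\Pi_p(G_0)\,\Pi_p(G_1)+o(1)&\text{if }|G_0|=|G_1|.\end{cases}
\end{equation}

If $m=2a$, let $M'<\infty$ be the supremum of $\limsup\|\Pi_q(g_1,\dots,g_a)\|$ over all $g_j\in\cG$ with $\|g_j\|\le1$ and all $q$ light for them. If $m$ is odd, let $M'=0$. Splitting every argument of $\kappa_m$ at a typical prime gives
$$M_m\le(\theta_0^{m/2}+\theta_1^{m/2})M_m+2^mM'^2 .$$
Since $\theta_0^{m/2}+\theta_1^{m/2}<1$, we must have $m=2a$ with $a\geq3$, and $M'>0$.

\medskip\noindent\emph{Step 3: two cuts.} Fix $g_1,\dots,g_a\in\cG$ and $q$ light for them. Suppose $\sigma\in\{0,1\}^a$ has $k$ zeros. By (\ref{eq:step1}), $\|Z_\sigma\|^2$ is, up to $o(1)$, an average of cumulants with $2k$ arguments on side $0$ of $p$. By (\ref{eq:step2}), $Z_\sigma\approx0$ unless $k\in\{0,a/2,a\}$. Let $D$ be the sum of the $Z_\sigma$ with $k=a/2$, so that $D=0$ if $a$ is odd. Then
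\begin{equation}\label{eq:dec}
Z\approx A+B+D .
\end{equation}

The function $A$ is $T_p^1$-invariant and $B$ is $T_p^0$-invariant. On the other hand,
\begin{equation}\label{eq:D}
\E_{t\in T_p^0}\tau_tD\approx0,\qquad\E_{t\in T_p^1}\tau_tD\approx0 .
\end{equation}
Indeed, each term of $D$ is $(P_q-\int)(Y_0Y_1)$, where $Y_0$ and $Y_1$ are products of $a/2$ factors from sides $0$ and $1$. Averaging over $T_p^0$ replaces $Y_0$ by $P_pY_0$. By Step 1, $P_pY_0\approx\int Y_0$ and $(P_q-\int)Y_1\approx0$. The argument for $T_p^1$ is symmetric. In particular, $D$ is asymptotically orthogonal to $A$ and to $B$.

\medskip\noindent\emph{Step 4: averaging over the second prime.} We claim that
\begin{equation}\label{eq:avg}
\Pi_q(s_pg_1,g_2,\dots,g_a)\approx0,\qquad\big\|\E_p\,\Pi_q(s_pg_1,s_pg_2,g_3,\dots,g_a)\big\|\to0,
\end{equation}
and likewise for the other positions. For the first assertion, let $Y=\tilde g_2\cdots\tilde g_a$, which does not depend on $p$. By (\ref{eq:trunc}), the mean square in question is at most
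$$\E_{t\in T_q}\int W_t\,Y\,\tau_t\overline Y+o(1),\qquad W_t=\E_p\big[(s_pg_1)(s_p\tau_t\overline g_1)\big].$$
By Lemma \ref{lem:typical}(iii), $W_t$ may be replaced by the constant $\int W_t$. This constant tends to zero in mean square over $t\in T_q$, as in (\ref{eq:cov}). For the second assertion, the same lemma replaces $\E_p[(s_pg_1)(s_pg_2)]$ by a bounded constant, and $\Pi_q(g_3,\dots,g_a)\to0$ by Step 1.

On the frequencies $\xi_1,\dots,\xi_a$ of a pattern with $k$ zeros, we have $\sum_js_p(\xi_j)=k-a\theta$. Summing the first assertion of (\ref{eq:avg}) over the positions thus gives
\begin{equation}\label{eq:first}
(1-\theta)A+(\tfrac12-\theta)D-\theta B\approx0 .
\end{equation}
Expanding $(\sum_js_p(\xi_j))^2$, and using (\ref{eq:avg}) with $s_p^2=\theta(1-\theta)+(1-2\theta)s_p$, gives
\begin{equation}\label{eq:second}
\E_p\big[(1-\theta)^2A+(\tfrac12-\theta)^2D+\theta^2B\big]=\frac{\theta(1-\theta)}aZ+o(1)\quad\text{in }L^2 .
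\end{equation}

\medskip\noindent\emph{Step 5: the value of $m$.} Suppose that $\theta\ne\frac12$ or that $a$ is odd. Then $D\approx0$; in the first case, take the inner product of (\ref{eq:first}) with $D$. Now (\ref{eq:dec}) and (\ref{eq:first}) give $A\approx\theta Z$ and $B\approx(1-\theta)Z$, and (\ref{eq:second}) becomes $Z=Z/a+o(1)$. So $Z\to0$ for every choice of the $g_j$ and $q$, which contradicts $M'>0$.

Hence $\alpha=1$ and $a$ is even, and (\ref{eq:first}) reads $A\approx B$. Both functions are then asymptotically invariant under $T_p^0$ and $T_p^1$, so $P_pA\approx A$ and $P_pB\approx B$. By (\ref{eq:dec}) and (\ref{eq:D}), $P_pZ\approx2A$. By (\ref{eq:second}), $\E_p(A+B)=Z/a+o(1)$. Therefore
$$4\,\E_p\|A\|^2=\E_p\|P_pZ\|^2+o(1)=\langle\E_pP_pZ,Z\rangle+o(1)=\frac1a\|Z\|^2+o(1).$$
If $\|g_j\|\le1$, then $\|g_j^0\|^2\le\frac12+o(1)$ for typical $p$, so $\|A\|^2\le2^{-a}M'^2+o(1)$. Taking the supremum gives $2^a\le4a$. As $a\geq3$ is even, $a=4$. This proves everything except (\ref{eq:reflect}).

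\medskip\noindent\emph{Step 6: proof of (\ref{eq:reflect}).} The second assertion of (\ref{eq:avg}) now says that $\E_p\sum_\sigma\pm Z_\sigma\to0$, with the sign $+$ exactly when $\sigma_1=\sigma_2$. So $\E_p\sum_{\sigma_1=\sigma_2}Z_\sigma=Z/2+o(1)$. Subtracting $\E_p(A+B)=Z/4+o(1)$, we get
$$\E_p(Z_{0011}+Z_{1100})=\tfrac14Z+o(1).$$
Thus $\|Z\|^2\le32\,\E_p(\|Z_{0011}\|^2+\|Z_{1100}\|^2)+o(1)$. Express these two squares by (\ref{eq:step1}), and apply the second line of (\ref{eq:step2}) and the Cauchy--Schwarz inequality. The factor involving $g_3$ and $g_4$ is bounded, and the other one is the term in (\ref{eq:reflect}).
\end{proof}

We now give two situations in which order eight cannot occur.

\subsection*{Multiplicative coefficients}
Let $\cG_\times$ be the set of sequences $\tau_t\big(N^{-1/2}\sum\chi(\xi)e_\xi\big)$, where $t$ is arbitrary and, in the coordinates (\ref{eq:param}), $\chi(\xi)=\chi_*(k)\prod_p\chi_p(v_p)$. The factors may depend on $n$. We require that they be uniformly bounded, and that $|\chi_p|\equiv1$ for all but $O(1)$ primes. This set is stable.

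\begin{proposition}\label{prop:mult}
We have $M_m(\cG_\times)=0$ for all $m\ge3$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition \ref{prop:eight}, $\alpha=1$, and $\|\Pi_{q_1}(g_1,\dots,g_4)\|$ is bounded below along a subsequence, for some $g_j\in\cG_\times$ and some light $q_1$.

Apply (\ref{eq:reflect}) and select a typical prime $q_2$ and a side. Apply (\ref{eq:reflect}) again to the resulting quadruples, whose first two entries are conjugate up to translation, and select a typical prime $q_3$ and a side. We obtain $h\in\cG_\times$, a piece of a piece of $g_1$ for which $q_3$ is light, such that along the subsequence
\begin{equation}\label{eq:box}
\E_{u\in T_{q_1}}\E_{v\in T_{q_2}}\big\|\Pi_{q_3}(h,\tau_u\overline h,\tau_v\overline h,\tau_{u+v}h)\big\|^2\ge\delta>0 .
\end{equation}
Translating $h$ does not change this quantity, so we may assume that $h=N^{-1/2}\sum\chi(\xi)e_\xi$.

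Let $p=\varpi\overline\varpi$ be typical for $h$, distinct from $q_1,q_2,q_3$, and such that $|\chi_p|\equiv1$. The two sides of $\cE$ are $\overline\varpi\,\cE_{E/p}$ and $\varpi\,\cE_{E/p}$, and $e_{\gamma\zeta}(x)=e_\zeta(\overline\gamma x)$. Hence there is a \emph{single} function $H$, with frequencies in $\cE_{E/p}$, such that
$$h^0(x)=\chi_p(0)H(\varpi x),\qquad h^1(x)=\chi_p(1)H(\overline\varpi x).$$
These substitutions preserve the measure of $\T^2$ and commute with $P_{q_3}$. Put
$$F_{u,v}=\Pi_{q_3}(H,\tau_u\overline H,\tau_v\overline H,\tau_{u+v}H).$$
The functions $A$ and $B$ attached to the quadruple in (\ref{eq:box}) are
$$A(x)=F_{\varpi u,\varpi v}(\varpi x),\qquad B(x)=F_{\overline\varpi u,\overline\varpi v}(\overline\varpi x).$$

By (\ref{eq:AB}), the frequencies of $A$ and $B$ are divisible by $p$, up to an error which is small in mean square. In the same sense, the frequencies of $F_{\varpi u,\varpi v}$ are then divisible by $\varpi$, and those of $F_{\overline\varpi u,\overline\varpi v}$ by $\overline\varpi$. But multiplication by $\varpi$ or $\overline\varpi$ permutes $T_{q_1}$ and $T_{q_2}$. After averaging over $(u,v)$, both conclusions therefore apply to $F_{u,v}$. With (\ref{eq:AB}) and (\ref{eq:box}), we obtain
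\begin{equation}\label{eq:contra}
\E_p\E_{u,v}\|P_pF_{u,v}\|^2=\E_p\E_{u,v}\|F_{u,v}\|^2+o(1)\ge\frac\delta{16}+o(1).
\end{equation}

We show that, on the contrary, $P_pF_{u,v}\to0$ uniformly. In $\Z[i]/p\Z[i]\simeq\mathbb F_p^2$, the points of $\cE_{E/p}$ lie on the hyperbola $xy=E/p\neq0$. If four of them sum to zero modulo $p$, then $\sum x_j=\sum x_j^{-1}=0$. So either $x_1+x_2=0$, or $x_1x_2=x_3x_4$ and $\{x_1,x_2\}=\{-x_3,-x_4\}$. In both cases the points cancel in pairs modulo $p$.

Let $H_1,\dots,H_4$ be the four arguments of $F_{u,v}$, and let $H_{j,\eta}$ be the part of $H_j$ with frequencies in the class $\eta$ modulo $p$. Note that $\|H_{j,\eta}\|^2\le\lambda_p(h)$. By inclusion--exclusion,
$$P_p(H_1H_2H_3H_4)=\sum_{\text{three pairings}}P_p(H_jH_{j'})\,P_p(H_kH_{k'})-S,$$
where $S$ consists of three sums of the form $\sum_\eta\prod_jH_{j,\pm\eta}$. By H\"older's inequality and (\ref{eq:zyg}), $\|S\|_{L^1}=O(\lambda_p(h))$. Also by (\ref{eq:zyg}), each $P_p(H_jH_{j'})$ is constant up to $O(\lambda_p(h)^{1/2})$ in $L^2$. Thus $P_p(H_1H_2H_3H_4)$ is constant up to $o(1)$ in $L^1$. By (\ref{eq:trunc}), $P_pF_{u,v}\to0$ in $L^1$, hence in $L^2$. This contradicts (\ref{eq:contra}).
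\end{proof}

\subsection*{Few relations of length eight}
Let $\cG_{flat}$ be the stable set of all flat sequences. Let $S_8(E)$ be the number of solutions of $\xi_1+\dots+\xi_8=0$ in $\cE^8$ which do not cancel in pairs.

\begin{proposition}\label{prop:S8}
If $S_8(E)=O(N^{4-\delta})$ for some $\delta>0$, then $M_m(\cG_{flat})=0$ for all $m\geq3$.
\end{proposition}

\begin{proof}
Let $q$ be light for $g_1,\dots,g_4$, and let $X=g_1g_2g_3g_4$. By Proposition \ref{prop:eight}, (\ref{eq:trunc}) and interpolation, it suffices to show that $\|P_qX-\int X\|\to0$. The square of this norm is a sum of products of eight coefficients. It runs over the solutions of $\xi_1+\dots+\xi_8=0$ with $\xi_1+\dots+\xi_4\in\fm_q\setminus\{0\}$.

The solutions which do not cancel in pairs contribute at most $N^{-\delta+o(1)}$. In the others, some pair joins the two halves. Once the other three pairs are fixed, the first member of this pair lies in a given class modulo $\fm_q$. These solutions therefore contribute $O(\max_j\lambda_q(g_j))$.
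\end{proof}

\section{Local weak limits of toral eigenfunctions}\label{sec:torus}

We no longer assume (\ref{eq:many}). Let $r_\alpha(E)$ be the number of primes $p\equiv1\pmod 4$ with $\alpha_p=\alpha$.

\begin{hyp}\label{hyp}
The functions $\varphi_n=\sum_{\xi\in\cE_{E_n}}a_\xi e_\xi$ are real-valued, and
\begin{enumerate}
\item $N=N_{E_n}\to\infty$;
\item $\max_\xi|a_\xi|^2\le N^{-1+o(1)}$;
\item $\rho_{\varphi_n}$ converges weakly to a finite measure $\rho$.
\end{enumerate}
\end{hyp}

\begin{theorem}\label{th:2}
Assume Hypothesis \ref{hyp}. Under any $\nu\in\sigma_{\T^2}((\varphi_n)_n)$, the values of the field have moments of all orders, and their joint moments of order at most $7$ are those of $\mu_\rho$.

Suppose in addition that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $\varphi_n$ is the real part of $N^{-1/2}\sum_\xi\psi(\xi/|\xi|)\chi_n(\xi)e_\xi$, where $\psi$ is a fixed continuous function on $\mathbb S^1$, and $\chi_n$ is completely multiplicative of modulus one on $\Z[i]\setminus\{0\}$.
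\item[(b)] $2^{r_1(E_n)}=O(N^{1-\delta})$ for some $\delta>0$.
\item[(c)] $S_8(E_n)=O(N^{4-\delta})$ for some $\delta>0$.
\end{enumerate}
Then $\sigma_U((\varphi_n)_n)=\{\mu_\rho\}$ for every Borel set $U\subset\T^2$ of positive measure.
\end{theorem}

\subsubsection*{Discussion of the assumptions}
Hypothesis \ref{hyp} corresponds to points 1--5 of \cite[Hypothesis 1]{Ing}, with an arbitrary limit $\rho$. It omits point 6, which is Bourgain's condition on relations of every length.

Case (a) places no restriction on the energies. Taking $\psi=\chi_n=1$ gives Theorem \ref{th:1}.

Case (b) allows arbitrary flat coefficients, and it concerns only the exponents in the factorisation of $E_n$. It holds for every sequence of perfect squares, that is, for all circles of integer radius.

Case (c) follows from Bourgain's condition for the two lengths $6$ and $8$. Indeed, odd sums never vanish and vanishing sums of four terms cancel in pairs. Thus Theorem \ref{th:2} contains \cite[Theorem 2]{Ing}, with relations counted as in \cite{Bou}.

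We expect Hypothesis \ref{hyp} alone to suffice, even with point 2 weakened to $\max|a_\xi|\to0$, but we have not proved this. With point 2 as stated, the only case left open is that of general coefficients when $2^{r_1(E_n)}=N^{1-o(1)}$.

\subsubsection*{Proof of Theorem \ref{th:2}}
\begin{proof}
Fix real numbers $z_1,\dots,z_J$, take points $t_j\in\T^2$ depending arbitrarily on $n$, and let $g=\sum_jz_j\tau_{t_j}\varphi_n$. This is a real flat sequence. We first show that, under (a), (b) or (c),
\begin{equation}\label{eq:clt}
\int e^{ig}-e^{-\|g\|^2/2}\to0 .
\end{equation}
We may pass to a subsequence along which $\|g\|$ has a limit $s$, which we may assume positive, and along which all the limits
$$w_\alpha=\lim_n\frac{r_\alpha(E_n)\log(\alpha+1)}{\log N}$$
exist. We have $\sum_\alpha w_\alpha\le1$.

\medskip\noindent\emph{First case: $\sum w_\alpha<1$.} There are $c>0$ and $L_n\to\infty$ such that $\sum_{\alpha_p>L_n}\log(\alpha_p+1)\ge c\log N$. Give $\cE$ the probability measure $|\hat g(\xi)|^2/\|g\|^2$. By flatness, its entropy is $(1-o(1))\log N$. Subadditivity of the entropy $\mathrm{Ent}$ in the coordinates (\ref{eq:param}) gives
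$$\sum_p\big(\log(\alpha_p+1)-\mathrm{Ent}(v_p)\big)=o(\log N),$$
where every term is non-negative. So for some $p$ with $\alpha_p>L_n$, we have $\mathrm{Ent}(v_p)\sim\log(\alpha_p+1)$. If $v_p$ has an atom of mass $\beta$, then $\mathrm{Ent}(v_p)\le\log2+(1-\beta)\log(\alpha_p+1)$. Hence its largest atom tends to zero.

Let $d_v$ be the part of $g$ with $v_p=v$. It is real, and $\sum_v\|d_v\|^4\to0$. The Fourier projections on the ideals $\varpi_p^v\Z[i]$ are conditional expectations, so $d_{\alpha_p},\dots,d_0$ is a martingale difference sequence. By (\ref{eq:zyg}),
$$\sum_v\|d_v\|_{L^4}^4\to0,\qquad\Big\|\sum_vd_v^2-\|g\|^2\Big\|\to0 .$$
McLeish's theorem \cite[Theorem 2.3]{McL} applies to martingale differences with $\max_v|d_v|\to0$ in $L^2$ and $\sum_v d_v^2\to s^2$ in probability, and says that their sum converges in law to $\mathcal N(0,s^2)$. This gives (\ref{eq:clt}), without using (a), (b) or (c).

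\medskip\noindent\emph{Second case: $\sum w_\alpha=1$.} Then (\ref{eq:many}) holds for some $\alpha$. Under (b) we have $w_1<1$, so we can take $\alpha\ge2$, and Proposition \ref{prop:eight} gives $M_m(\cG_{flat})=0$ for all $m\geq3$. Under (c), the same follows from Proposition \ref{prop:S8}. Under (a), approximating $\psi$ uniformly changes $g$ by an arbitrarily small amount in $L^2$, so we may assume that $\psi$ is a trigonometric polynomial. Then $g$ is a finite linear combination of elements of $\cG_\times$, and Proposition \ref{prop:mult} applies.

In each situation, all cumulants of $\tilde g$ of order at least $3$ tend to zero. By (\ref{eq:trunc}), its mean tends to $0$, its variance tends to $s^2$, and $g-\tilde g\to0$ in probability. The method of moments gives (\ref{eq:clt}).

\medskip\noindent\emph{Local measures.} For each $R$, the mean over $x\in\T^2$ of the squared $H^3(B(0,R))$ norm of $\varphi_n(x+\cdot/(2\pi\sqrt{E_n}))$ is bounded in $n$. By the Sobolev embedding and the Arzel\`a--Ascoli theorem, the local measures on any $U$ are tight, as in \cite[Lemma 1]{Ing}. It remains to identify their finite-dimensional marginals. Take $t_j=y_j/(2\pi\sqrt{E_n})$ with $y_j\in\R^2$ fixed. Then
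$$\|g\|^2\to s^2=\int\Big|\sum_jz_je^{iy_j\cdot\omega}\Big|^2d\rho(\omega),$$
which is the variance of the corresponding linear combination under $\mu_\rho$.

The statement on moments follows. In the first case the limit is Gaussian. In the second, $\tilde g$ is bounded in every $L^\ell$, and $M_m(\cG_{flat})=0$ for $3\le m\le7$ by Proposition \ref{prop:eight}.

Finally, assume (a), (b) or (c), and let $G=e^{ig}$. Applying (\ref{eq:clt}) to $\tau_tg-g$, we get, uniformly in $t\in\T^2$,
$$\int\overline G\,\tau_tG=\exp\big(-\|g\|^2+\langle\tau_tg,g\rangle\big)+o(1).$$
Now $\int|\langle\tau_tg,g\rangle|^2dt=\sum_\xi|\hat g(\xi)|^4\to0$, so the left-hand side converges in $L^1(dt)$ to a constant. Its Fourier coefficients are the numbers $|\hat G(\eta)|^2$, whence $\hat G(\eta)\to0$ for $\eta\ne0$. Since $|G|=1$ and $\hat G(0)\to e^{-s^2/2}$, the function $G$ converges weakly in $L^2$ to $e^{-s^2/2}$. Its average over $U$ therefore converges to $e^{-s^2/2}$, and the limit of the local measures on $U$ is $\mu_\rho$.
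\end{proof}

\section{Consequences}\label{sec:cons}

\begin{corollary}
Let $(E_n)$ be any sequence of positive sums of two squares, and let $\varphi_n$ be given by (\ref{eq:phi}).
\begin{enumerate}
\item The law of $\varphi_n(x)$, with $x$ uniform in $\T^2$, converges to $\mathcal N(0,1)$ if and only if $N_{E_n}\to\infty$.
\item We have $\sigma_{\T^2}((\varphi_n)_n)=\{\mu_{Berry}\}$ if and only if the sets $\cE_{E_n}/\sqrt{E_n}$ become equidistributed on $\mathbb S^1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Equidistribution forces $N_{E_n}\to\infty$, and every subsequence of $(\rho_{\varphi_n})$ has a convergent subsequence. So both conditions are sufficient, by Theorem \ref{th:1}. The first is necessary because $|\varphi_n|\le N_{E_n}^{1/2}$. For the second, the $L^4$ bound in (\ref{eq:zyg}) shows that convergence of the local measures implies convergence of their covariances, which are the Fourier transforms of the $\rho_{\varphi_n}$.
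\end{proof}

The other limits $\rho$ which can arise from (\ref{eq:phi}) are studied by Kurlberg and Wigman \cite{KW}.

\begin{remark}
Bourgain's asymptotic formula for the number of nodal domains of (\ref{eq:phi}), in \cite[Proposition 1]{Bou}, assumes both equidistribution and his arithmetic condition. The latter is used only in \cite[Lemma 2]{Bou}, to show that the sums over finitely many arcs are asymptotically jointly Gaussian. Under equidistribution, this follows from case (a) of Theorem \ref{th:2}, by approximating step functions with continuous ones. For these eigenfunctions, his formula thus holds under equidistribution alone.
\end{remark}

\end{document}
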